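\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\etal}{\emph{et~al.}}
\newcommand{\const}{\boldsymbol{c}}

\title{The Price of Order in Manhattan Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bose, Morin, and van Renssen that, for every integer $k \geq 1$, the worst case spanning ratio of ordered $\theta$-graphs with $4k+4$ cones is exactly $1 + 2\sin(\theta/2)/(\cos(\theta/2) - \sin(\theta/2))$, where $\theta = 2\pi/(4k+4)$. We also recover their finer bound for each pair of vertices. Up to a constant factor, that bound turns out to be the smallest Manhattan distance between the two vertices over all coordinate systems aligned with a cone. Once this is known, one triangle inequality replaces the case analysis of the original proof and the geometric lemmas behind it. For the matching lower bound, we project a point back and forth between two rays.
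\end{abstract}

\section{Introduction}
Consider a graph whose vertices are points in the plane and whose edges are weighted by Euclidean length, and write $\delta(u,w)$ for the length of a shortest path from $u$ to $w$. The graph is a \emph{$t$-spanner} if $\delta(u,w) \leq t \cdot |uw|$ for all vertices $u$ and $w$, and the least such $t$ is its \emph{spanning ratio}~\cite{NS07}.

The $\theta$-graphs of Clarkson~\cite{C87} and Keil~\cite{K88} surround every vertex with cones of aperture $\theta$ and join it to a closest vertex in each cone. For $\theta < \pi/3$, Ruppert and Seidel~\cite{RS91} bounded their spanning ratio by $1/(1 - 2\sin(\theta/2))$. In the \emph{ordered} $\theta$-graphs of Bose, Gudmundsson, and Morin~\cite{BGM04}, the vertices arrive one at a time and each chooses among its predecessors only. The same bound holds for every order, while suitable orders give logarithmic degree or logarithmic diameter.

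For $4k+4$ cones, Bose~\etal~\cite{BCMRV16} lowered the bound for unordered $\theta$-graphs to $1 + 2\sin(\theta/2)/(\cos(\theta/2) - \sin(\theta/2))$. Bose, Morin, and van Renssen~\cite{BMR16} then showed that this is the exact worst case spanning ratio of the ordered graphs. Theirs is the only earlier proof of this theorem that we know of. It uses induction on the area of canonical triangles, with four cases according to the cone that contains the destination after the first edge. These cases require the maximization of a trigonometric quotient and two geometric lemmas~\cite[Lemmas~3 and~4]{BCMRV16}. The first of these lemmas has two cases of its own and depends on a third lemma, about four points on a circle.

We prove the same theorem without any of these ingredients. We bound the same path by the same quantity as in~\cite{BMR16}. Our contribution is to recognize this quantity as a multiple of a \emph{minimum} of Manhattan distances, one for each cone. A minimum can be bounded from above by any of its terms, so after following an edge we may keep the old coordinate system. We never need to find out which cone now contains the destination.

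The rest of the argument uses known ideas. Paying for an edge by the decrease in distance to the destination is the classical way to analyze $\theta$-graphs~\cite{RS91,BGM04}. Induction along the insertion order is standard too; for example, van Renssen and Sakaguchi~\cite{RS25} use it to prove connectivity. Bose, De Carufel, Hill, and Smid~\cite{BCHS18} use Manhattan distances, in one fixed coordinate system, to analyze the $\theta_4$-graph. Our lower bound is the staircase of~\cite{BMR16}, put in an exactly self-similar form so that only one insertion needs checking. No result from these papers is used in our proofs. We do not revisit the separate results of~\cite{BMR16} on other numbers of cones.

\section{Preliminaries}
Throughout, $k \geq 1$ is an integer and
\[
  \theta = \frac{2\pi}{4k+4} \leq \frac{\pi}{4}, \qquad
  \const = \frac{1}{\cos(\theta/2) - \sin(\theta/2)} > 0.
\]
The plane around each vertex is divided into $4k+4$ \emph{cones} of aperture $\theta$, whose bisectors make angles $0, \theta, 2\theta, \ldots$ with the upward vertical. We call their directions the \emph{bisector directions}. As in~\cite{BMR16}, point sets are finite and in \emph{general position}: no line through two vertices is parallel to a cone boundary or perpendicular to a bisector.

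To build the \emph{ordered $\theta_{(4k+4)}$-graph}, we insert the vertices in some given order. In each of its cones that contains an earlier vertex, a new vertex $u$ receives an undirected edge to the \emph{closest} such vertex, meaning the one whose orthogonal projection onto the bisector is nearest to $u$.

For distinct vertices $u$ and $w$, let $\alpha \in [0, \theta/2]$ be the angle between $uw$ and the bisector of the cone of $u$ that contains $w$. Equivalently, $\alpha$ is the smallest angle between $w-u$ and any bisector direction. We define
\[
  \Phi(u,w) = (\cos\alpha + \sin\alpha) \cdot |uw|, \qquad \Phi(u,u) = 0.
\]

A \emph{frame} is a Cartesian coordinate system whose positive $y$-axis points in a bisector direction. Since $\pi/2 = (k+1)\theta$, a quarter turn permutes the bisector directions. It follows that $\Phi(u,w) = \Phi(w,u)$, and that all four half-axes of a frame point in bisector directions. Our only geometric lemma says that $\Phi$ is the minimum of the Manhattan distances in all frames.

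\begin{lemma}
  \label{lem:Frames}
  If $w - u$ has coordinates $(x,y)$ in some frame, then $\Phi(u,w) \leq |x| + |y|$. Equality holds when the positive $y$-axis points along the bisector of the cone of $u$ that contains $w$.
\end{lemma}
\begin{proof}
  We may assume that $u \neq w$. Let $\beta \leq \pi/4$ be the angle between $w-u$ and the nearest half-axis, so that $|x| + |y| = (\cos\beta + \sin\beta) \cdot |uw|$. This half-axis points in a bisector direction, so $\alpha \leq \beta$, and $\alpha = \beta$ in the situation of the second statement. The lemma follows because $\cos t + \sin t$ is increasing on $[0, \pi/4]$.
\end{proof}

\section{The Ordered $\boldsymbol{\theta_{(4k+4)}}$-Graph}
We first bound the distance between each pair of vertices, and then show that the resulting spanning ratio cannot be improved.

\begin{theorem}
  \label{theo:PathLength}
  For every insertion order, any two vertices $u$ and $w$ of the ordered $\theta_{(4k+4)}$-graph satisfy $\delta(u,w) \leq \const \cdot \Phi(u,w)$.
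\end{theorem}
\begin{proof}
  We use induction on the number of inserted vertices. The claim is trivial when $u = w$, which covers the base case. An insertion never removes an edge, and $\delta$ and $\Phi$ are symmetric, so it suffices to consider the newest vertex $u$ and an earlier vertex $w$.

  Let $v$ be the vertex that $u$ is joined to in the cone containing $w$; possibly $v = w$. Take a frame with origin $u$ whose positive $y$-axis bisects this cone, and write $v = (x,y)$ and $w = (X,Y)$. As $v$ lies in the cone, $y \geq |uv| \cos(\theta/2)$ and $|x| \leq |uv| \sin(\theta/2)$. Hence
  \begin{equation}
    \label{eq:Edge}
    |uv| \leq \const \cdot (y - |x|).
  \end{equation}
  As $v$ is the closest vertex in the cone, $0 < y \leq Y$. Applying Lemma~\ref{lem:Frames} to the pairs $v,w$ and $u,w$ in this one frame gives
  \begin{equation}
    \label{eq:Drop}
    \begin{aligned}
      \Phi(v,w) &\leq |X - x| + (Y - y) \\
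      &\leq (|X| + Y) - (y - |x|) = \Phi(u,w) - (y - |x|).
    \end{aligned}
  \end{equation}
  Both $v$ and $w$ precede $u$, so the induction hypothesis applies to them. Together with (\ref{eq:Edge}) and (\ref{eq:Drop}), it yields
  \[
    \delta(u,w) \leq |uv| + \const \cdot \Phi(v,w) \leq \const \cdot \Phi(u,w). \qedhere
  \]
\end{proof}

This is exactly the bound of~\cite[Theorem~3]{BMR16}. Indeed, $\const = 1/\cos(\theta/2) + \const \cdot \tan(\theta/2)$, so
\[
  \const \cdot \Phi(u,w) = \left( \frac{\cos\alpha}{\cos(\theta/2)} + \const \cdot \bigl( \cos\alpha \cdot \tan(\theta/2) + \sin\alpha \bigr) \right) \cdot |uw|.
\]
Since $\alpha \leq \theta/2$, the factor $\const \cdot (\cos\alpha + \sin\alpha)$ is at most
\begin{equation}
  \label{eq:Ratio}
  \frac{\cos(\theta/2) + \sin(\theta/2)}{\cos(\theta/2) - \sin(\theta/2)}
  = 1 + \frac{2\sin(\theta/2)}{\cos(\theta/2) - \sin(\theta/2)}
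  = \frac{1 + \sin\theta}{\cos\theta}.
\end{equation}

\begin{corollary}
  \label{cor:UpperBound}
  Every ordered $\theta_{(4k+4)}$-graph has spanning ratio at most $(1 + \sin\theta)/\cos\theta$.
\end{corollary}

We now turn to the lower bound.

\begin{lemma}
  \label{lem:LowerBound}
  There are ordered $\theta_{(4k+4)}$-graphs with spanning ratio arbitrarily close to $(1 + \sin\theta)/\cos\theta$.
\end{lemma}
\begin{proof}
  Fix an angle $0 < \varphi < \theta$ and an integer $n \geq 2$. In the usual coordinates, with origin $o$, let
  \[
    a = \bigl(\sin(\varphi/2), \cos(\varphi/2)\bigr), \qquad
    b = \bigl(\cos(\varphi/2), \sin(\varphi/2)\bigr), \qquad
    r = a \cdot b = \sin\varphi.
  \]
  For $0 \leq i \leq n$, let $p_i = r^i a$ if $i$ is even and $p_i = r^i b$ if $i$ is odd. Thus the points alternate between two rays from $o$, and $p_{i+1}$ is the orthogonal projection of $p_i$ onto the other ray (see Figure~\ref{fig:LowerBound}). We insert them in the order $p_n, p_{n-1}, \ldots, p_0$.

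  \begin{figure}[ht]
    \centering
    \begin{tikzpicture}[scale=5]
      \coordinate (o) at (0,0);
      \coordinate (p0) at (70:1);
      \coordinate (p1) at (20:0.643);
      \coordinate (p2) at (70:0.413);
      \coordinate (p3) at (20:0.266);
      \coordinate (p4) at (70:0.171);
      \coordinate (p5) at (20:0.110);
      \draw[gray] (70:1.08) -- (o) -- (20:0.8);
      \draw[dashed] (p0) -- (p1) -- (p2) -- (p3) -- (p4);
      \draw[very thick] (p0) -- (p2) -- (p4) -- (p5) -- (p3) -- (p1);
      \foreach \i in {0,2,4} {\fill (p\i) circle (0.011); \node[left] at (p\i) {$p_{\i}$};}
      \foreach \i in {1,3,5} {\fill (p\i) circle (0.011); \node[below] at (p\i) {$p_{\i}$};}
      \node[below left] at (o) {$o$};
    \end{tikzpicture}
    \caption{The construction for $n = 5$. The edges of the graph are bold and the dashed segments show projections.}
    \label{fig:LowerBound}
  \end{figure}

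  Consider the insertion of $p_0$. The vectors
  \begin{align*}
    o - p_0 &= \bigl(-\sin(\varphi/2), -\cos(\varphi/2)\bigr), \\
    p_1 - p_0 &= \cos\varphi \cdot \bigl(\sin(\varphi/2), -\cos(\varphi/2)\bigr)
  \end{align*}
  both make an angle $\varphi/2 < \theta/2$ with the downward vertical. All earlier vertices lie in the triangle $o p_0 p_1$, and therefore in the interior of the downward cone of $p_0$. The closest of them is the highest, which is $p_1$ or $p_2$. These two lie at the same angle from the bisector, and $|p_0 p_2| = \cos^2\varphi < \cos\varphi = |p_0 p_1|$. Hence $p_0$ adds only the edge $p_0 p_2$.

  The similarity $(x,y) \mapsto (ry, rx)$ sends each $p_i$ to $p_{i+1}$ and permutes the bisector directions. So, by the same argument, each $p_i$ with $i \leq n-2$ adds only the edge $p_i p_{i+2}$. The one remaining edge is $p_{n-1} p_n$. The graph is thus a path from $p_0$ to $p_1$ that runs inward along one ray and outward along the other. Counting only its edges on the rays, we get
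  \[
    \frac{\delta(p_0,p_1)}{|p_0 p_1|} \geq \frac{1 + r - r^{n-1} - r^n}{\cos\varphi}.
  \]
  The right-hand side tends to $(1 + \sin\theta)/\cos\theta$ when we let $n \to \infty$ and then $\varphi \to \theta$.

  It remains to ensure general position. All containments and comparisons that determined the edges were strict, so a sufficiently small rotation of the point set, with the cone directions fixed, changes neither the edges nor their lengths. All but finitely many such rotations put the points in general position.
\end{proof}

Corollary~\ref{cor:UpperBound}, Lemma~\ref{lem:LowerBound}, and (\ref{eq:Ratio}) together prove the theorem of Bose, Morin, and van Renssen.

\begin{theorem}
  For every integer $k \geq 1$, the supremum of the spanning ratio of the ordered $\theta_{(4k+4)}$-graph, over all point sets and insertion orders, equals
  \[
    1 + \frac{2\sin(\theta/2)}{\cos(\theta/2) - \sin(\theta/2)}.
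  \]
\end{theorem}

\section{Conclusion}
The tight upper bound for ordered $\theta$-graphs with $4k+4$ cones comes down to the inequality $|uv| \leq \const \cdot (\Phi(u,w) - \Phi(v,w))$, which combines (\ref{eq:Edge}) and (\ref{eq:Drop}). This inequality does not involve the insertion order. It therefore also holds for each step of $\theta$-routing in the unordered graph, where we repeatedly move to the closest vertex in the cone containing the destination $w$. Since $\Phi$ strictly decreases, the route from $u$ reaches $w$, and summing over its steps bounds its length by $\const \cdot \Phi(u,w)$. This reproves the upper bounds of Bose~\etal~\cite{BCMRV16} on the spanning and routing ratios for $4k+4$ cones.

Lemma~\ref{lem:Frames} relies on the cones being invariant under a quarter turn. We leave open whether a minimum of other norms can play the role of $\Phi$ for ordered $\theta$-graphs with an odd number of cones, where the bounds listed in~\cite{BMR16,RS25} do not match.

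\end{document}
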